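# Steady-State Profiles and Exact Exponents of Sliding Charge-Density Waves with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of the phase equation of Chen, Balents, Fisher and Marchetti for a charge-density wave (CDW) sliding over Gaussian disorder. In every dimension $d$ we prove that there is a first order transition, at a drive $\sigma_c\propto(\ln L)^{1/4}$ in a sample of size $L$. Below $\sigma_c$ the rescaled phase converges to an explicit shape. For $d\ge2$ the width of this shape vanishes as $(\sigma_c-\sigma)^{1/2}$, although the conductance jumps. Above $\sigma_c$ the width is at most $L^{3/4+o(1)}$. For the strong-drive form of the equation in $d=2$ we prove that the width is proportional to $L_\perp L_x^{-1/3}[\ln(L_\perp/L_x^{2/3})]^{1/3}$, and we compute the amplitude. The anisotropic exponents are thus $\chi=1/3$ and $z=2/3$, in place of the numerical estimates $0.5$ and $0.85$.

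PACS numbers: 71.45.Lr, 05.40.-a, 74.25.Wx

## I. Introduction

A periodic medium that moves through a disordered host keeps a static imprint of the impurities. For a CDW far above threshold, Chen, Balents, Fisher and Marchetti [1] described this imprint by a Kardar-Parisi-Zhang (KPZ) equation with convection and a time-independent random force. Their simulations in $d=1,2$ indicated a first order transition from a rough phase, with width $w\sim L$, to a flat phase. In the two-dimensional flat phase they fitted $w=L_x^\chi\,\Phi(L_\perp/L_x^z)$, with $\chi=0.5\pm0.05$ and $z=0.85\pm0.05$.

The velocity is the better understood half of this problem. It is given by the free energy of a tilted flux line among columnar pins, the problem of Hatano and Nelson [2]. For Poissonian obstacles Sznitman established the transition, together with the bound on crossing times that makes it first order [3]. Ioffe and Velenik proved a first order transition in the annealed problem for $d\ge2$ [4].

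Less is known about the profile. Without drive, localization produces facets [5,6]. The underlying eigenfunction was described rigorously in $d=1$ by Dumaz and Labbé [7], while a recent treatment of higher dimensions assumes that the number of facets is finite [6]. At strong drive, Nelson and Shnerb [8] reduced the two-dimensional problem to a $(1+1)$-dimensional KPZ equation, which points to the exponents $1/3$ and $2/3$. In a periodic sample, however, the flux line meets the same impurities on every turn. The steady state is then the leading eigenvector of a random transfer kernel, and results for fresh noise do not determine it. The leading eigenvalue of such kernels has recently been studied numerically [9].

In this paper we obtain the profile. For the full equation, in any dimension, we locate the transition, find the limit shape of the rough phase, and show that the flat phase has sublinear width. For the strong-drive equation in $d=2$ we show that the flat phase consists of exactly two facets parallel to the drive, and we compute their slope. Both shapes follow from one statement about positive kernels with rare defects.

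Two limits of the analysis should be noted. We take the strong-drive equation from Ref. [8] on the basis of power counting, and do not prove that the full equation converges to it. Also, our results concern individual samples. They hold with probability tending to one (w.h.p.), and we make no claim about moments dominated by rare samples.

## II. Model for sliding CDWs

The coarse-grained phase obeys [1]

$$\partial_t\phi=D\nabla^2\phi-\sigma\partial_x\phi+F_p(\mathbf r)+\frac{\lambda_0}{2}(\nabla\phi)^2, \tag{2.1}$$

with periodic boundary conditions and $D,\lambda_0>0$. The replacements $\lambda_0\phi/2D\to\phi$, $2Dt\to t$, $\sigma/2D\to\sigma$ and $\lambda_0F_p/4D^2\to V$ set $2D=\lambda_0=1$. We use these units except in formulas that display $\lambda_0$.

We take $V=\rho*\xi$, where $\xi$ is white noise on the torus and $\rho$ is smooth, radial and supported in the unit ball, with $\int\rho\ne0$. We write $F_0^2=\langle F_p^2\rangle$ and $\Delta=(\int\rho)^2$. Brackets denote disorder averages, and $c,C$ are positive constants that may change from line to line.

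The function $e^\phi$ obeys a linear equation that preserves positivity. At long times $\phi=Et+\ln\psi$, where $\psi$ is the positive periodic solution of

$$\tfrac12\nabla^2\psi-\sigma\partial_x\psi+V\psi=E\psi . \tag{2.2}$$

The eigenvalue $E$ is the singular velocity shift $\delta v$ of Ref. [1]. From now on $\phi=\ln\psi$, and the width $w$ is its spatial standard deviation. Dividing Eq. (2.2) by $\psi$ and taking the spatial average gives

$$E=\overline V+\tfrac12\overline{(\nabla\phi)^2}\ \ge\ \overline V. \tag{2.3}$$

For strong drive in $d=2$, put $x=(\sigma^3/\Delta^2)\tau$ and $r_\perp=(\sigma/\Delta)y$. In these variables $\partial_\tau^2$ appears with the coefficient $\Delta^2/2\sigma^4$, and the potential tends to unit white noise as $\sigma\to\infty$. Dropping $\partial_\tau^2$, which is also irrelevant under KPZ scaling, leaves [8]

$$\partial_\tau\psi=\tfrac12\partial_y^2\psi+(\xi-E')\psi . \tag{2.4}$$

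The product is taken in the Itô sense, and constant shifts are absorbed into the eigenvalue $E'$. Both $\xi$ and $\psi$ have periods $T=\Delta^2L_x/\sigma^3$ in $\tau$ and $\ell=\Delta L_\perp/\sigma$ in $y$.

## III. Transfer kernel of the flux line

Equations (2.2) and (2.4) will both be written in the form

$$\int_{\mathbb R^k}K(a,b)\,u(a)\,da=\Lambda u(b),\qquad K(a,b)=e^{\beta[-|a-b|^2/2+\eta(a,b)]},\qquad \Lambda=e^{\beta P^2/2}. \tag{3.1}$$

Here $\beta\ge1$, and $K$ is a sum over flux lines from $a$ to $b$ in a medium of period $s$. The function $u$ is positive and continuous. With $f=\beta^{-1}\ln u$, the combination $f(b)+\sigma b_1$ is periodic.

Set $N=\ln s$ and $\epsilon=e^{-N^2}$. Consider the cubes $S$ of side $4N^{10}$ centered at the integer points of $[0,s)^k$. Let $K_S\le K$ be the sum over lines that stay in $S$, and let $\Lambda_S$ be its spectral radius on $L^\infty(S)$. Since $K_Su\le\Lambda u$, we always have $\Lambda_S\le\Lambda$. We call $S$ *resonant* if $\Lambda_S\ge(1-3\epsilon)\Lambda$. We call a point $b$ *good* if $|\eta(a,b)|\le P$ whenever $|a-b|\le N^2$, and *bad* otherwise.

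We need four conditions.

- **(K1)** $N^{1/5}\le P\le N^{1/2}$. For $|a-b|\le N^2$ one has $|\eta|\le N$. For $|a-b|>N^2$ one has $K\le e^{-\beta N^2|a-b|/4}$.
- **(K2)** In any ball of radius $N^{21}$, the bad points can be covered by at most $N$ balls of radius $N^4$.
- **(K3)** $K_S\ge(1-\epsilon)K$ for almost all pairs with $|a-b|\le N^2$ in the concentric cube of half the side.
- **(K4)** Any two resonant cubes have centers within $N^{11}$ of each other on the torus.

Appendix A proves the following deterministic statement. *If $s$ is large, (K1)–(K4) hold, and $0\le\sigma<P-4$, then some cube is resonant, and $f$ has a local maximum $b_*$ such that, for all $b$,*

$$\max_n\big[f(b_n)-(P+C)|b-b_n|\big]-N^{21}\le f(b)\le\max_n\big[f(b_n)-(P-4)|b-b_n|\big]+N^{21}, \tag{3.2}$$

*where $b_n=b_*+sn$ and $n\in\mathbb Z^k$.* The constants do not depend on $\beta$. Thus one defect and its periodic images control the whole profile.

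Two of the conditions are checked in the same way in both applications.

For (K2), we attach an event $A_j$ to each integer point $j$, so that w.h.p. every bad point lies within $\sqrt k$ of a point whose event occurs. The event $A_j$ will depend only on the noise within $CN^3$ of $j$, and will have probability below $N^{-22k}$. If (K2) fails, more than $N$ of these events occur in one ball, at points at least $N^4/2$ apart. Such events are independent, so this has probability at most $Cs^k(CN^{21k}N^{-22k})^N\to0$.

For (K4), adding a constant to the noise that determines $K_S$ shifts $\ln\Lambda_S$ in proportion. Hence $\ln\Lambda_S$ is the sum of a Gaussian variable, coming from the uniform mode of that noise, and an independent remainder. The Gaussian will have standard deviation at least $N^{-C}$. Two distant cubes are independent, so their values of $\ln\Lambda_S$ lie within $4\epsilon$ of each other with probability at most $N^C\epsilon$. The sum over the $O(s^{2k})$ pairs tends to zero. This is the exclusion of double resonances familiar from Anderson localization [10].

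## IV. The rough-to-flat transition

Consider Eq. (2.1) on a $d$-dimensional torus of side $L$, and define

$$\sigma_c=(2\lambda_0F_0)^{1/2}(2d\ln L)^{1/4}. \tag{4.1}$$

Fix $\theta>0$, put $\sigma=\theta\sigma_c$, and let $L\to\infty$. We show that w.h.p.

$$\delta v=\frac{\sigma_c^2}{2\lambda_0}\big[(1-\theta^2)_++o(1)\big],\qquad \frac{d\,\delta v}{d\sigma}=-\frac{\sigma_c}{\lambda_0}\big[\theta\,\mathbf 1_{\theta<1}+o(1)\big], \tag{4.2}$$

the second relation for $\theta\ne1$. For $\theta<1$ there is a point $\mathbf r_*$ such that, uniformly in $\mathbf r$,

$$\phi(\mathbf r)-\phi(\mathbf r_*)=-\frac{\sigma_cL}{\lambda_0}\Big[\Gamma_\theta\Big(\frac{\mathbf r-\mathbf r_*}{L}\Big)+o(1)\Big],\qquad \Gamma_\theta(z)=\min_{n\in\mathbb Z^d}\big[|z+n|-\theta(z_1+n_1)\big]. \tag{4.3}$$

For $\theta>1$,

$$\max\phi-\min\phi\le\begin{cases}L^{1/2+o(1)},&d=1,\\ L^{3/4+o(1)},&d\ge2.\end{cases} \tag{4.4}$$

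### A. Velocity and rough phase

Let $s=L$, $k=d$, $\beta=1$ and $u=e^{-\sigma x}\psi$. Then

$$\tfrac12\nabla^2u+Vu=\tfrac12P^2u,\qquad P^2=2E+\sigma^2 .$$

This is Eq. (3.1), with $K$ the Feynman-Kac kernel at unit time. Thus $e^\eta$ is $(2\pi)^{-d/2}$ times the average of $\exp\int_0^1V$ over Brownian bridges from $a$ to $b$.

By standard Gaussian extreme-value estimates, w.h.p. both $\max V$ and $\max|V|$ equal $(1+o(1))\sigma_c^2/2$, and $\max|\nabla V|\le C\sqrt N$. Since $u>0$, the number $P^2/2$ is at least the top Dirichlet eigenvalue of $\frac12\nabla^2+V$ in any ball. A ball of radius $N^{-1/6}$ around the maximum of $V$ gives $P^2/2\ge\max V-CN^{1/3}$. Together with Eq. (2.3) and $E\le\max V$, this yields

$$(1-o(1))\max(\sigma,\sigma_c)\le P\le CN^{1/4}. \tag{4.5}$$

Condition (K1) follows, since $|\eta|\le C\sqrt N$ everywhere. Bridges that stray by $N^3$ from the straight segment carry a fraction at most $e^{C\sqrt N-cN^6}$ of the weight, which gives (K3).

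For (K2), let $A_j$ be the event that $|V|>\sigma_c/2$ somewhere within $3N^3$ of $j$. Its probability is at most $N^Ce^{-c\sqrt N}$. When it does not occur, $|\eta(a,b)|\le\sigma_c/2+C\le P$ for $|b-j|\le\sqrt d$ and $|a-b|\le N^2$. For (K4), the uniform mode of $\xi$ on the unit neighborhood of $S$ contributes a standard deviation at least $cN^{-5d}$.

If $P>\sigma+4$, Sec. III supplies a local maximum of $u$. There $\nabla^2u\le0$, so $P^2/2\le\max V$. In view of Eq. (4.5), in all cases

$$P=(1+o(1))\max(\sigma,\sigma_c).$$

This is the first relation in Eq. (4.2). Furthermore $P^2/2$ is the exponential growth rate of the Brownian average of $\exp[\int_0^tV(B)-\sigma B_1(t)]$, and so is convex in $\sigma$. Its derivative is bracketed by difference quotients at neighboring values of $\theta$, which gives the second relation.

For $\theta<1$, insert $\phi=f+\sigma x$ and $f(b_n)=\phi(b_*)-\sigma(b_n)_1$ in Eq. (3.2). Since $P/\sigma_c\to1$ and $\sigma_c\to\infty$, both bounds reduce to Eq. (4.3).

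The parabola in Eq. (4.2) is in fact much more accurate than stated there. The numbers $\Lambda_S$ do not depend on $\sigma$, and resonant cubes exist both at drive $\sigma$ and at zero drive. Hence $E(\sigma)=E(0)-\sigma^2/2+O(e^{-(\ln L)^2})$ for $\theta<1$.

By Eq. (4.3), $\lambda_0w/\sigma_cL$ converges to the standard deviation of $\Gamma_\theta$. In $d=1$, $\Gamma_\theta$ is a triangular wave of height $(1-\theta^2)/2$. For $d\ge2$, the minimum of $|z|-\theta z_1$ over real $z_1$ is $|z_\perp|\sqrt{1-\theta^2}$. Beyond the minimizer the derivative lies between $0$ and $1-\theta$, so restricting to integer shifts changes the minimum by at most $1-\theta$. Therefore

$$\lim_{L\to\infty}\frac{\lambda_0w}{\sigma_cL}=\begin{cases}(1-\theta^2)/\sqrt{48},&d=1,\\ c_d\sqrt{1-\theta^2}+O(1-\theta),&d\ge2.\end{cases} \tag{4.6}$$

Here $c_d$ is the standard deviation of the distance from a uniformly distributed point to $\mathbb Z^{d-1}$, and $c_2=1/\sqrt{48}$. The same powers, $1$ and $1/2$, occur in the penetration depth of a tilted line [2].

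### B. Flat phase

To prove Eq. (4.4) we combine concentration with isotropy, an idea used by Sznitman for Poissonian potentials [11].

Let $\theta>1$, $V_m=(\sigma^2+\sigma_c^2)/4$ and $\mu=P^2/2$. W.h.p. $|V|\le V_m$ and $V_m+1\le\mu\le\sigma^2$. The Harnack inequality and the interior gradient estimate, on balls of radius $1/\sigma$, give $|\nabla\ln u|\le C\sigma$. Note that $e^{C\sigma}=L^{o(1)}$.

For the moment regard $\mu$ as a nonrandom number in this range. Given $a$, let $V_a$ be $V$ clipped to $[-V_m,V_m]$ within distance $L/3$ of $a$, and $-V_m$ elsewhere. Then $q=\mu-V_a$ lies in $[1,2\sigma^2]$. For $|a-b|<L/3$, let $H$ be the time at which Brownian motion reaches the unit ball around $b$. Define

$$h(z)=\mathbf E_z\,e^{-\int_0^Hq(B_t)dt},\qquad e(a,b)=h(a).$$

The law of $e(a,b)$ depends only on $|a-b|$ and $\mu$. Paths that lie in the target ball at time $(1+|z-b|)/\sigma$ give $h(z)\ge e^{-C\sigma(1+|z-b|)}$.

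Let $G$ be the mean occupation measure of the weighted paths from $a$. Since $q\ge1$, the weighted mean of $e^H$ is at most $1/e(a,b)$. By Jensen's inequality, $G$ has total mass at most $C\sigma L$.

On any unit ball, $h$ varies by a factor at most $e^{C\sigma}$. This follows from the gradient estimate away from the target, and from the lower bound on $h$ near it. Applying the Markov property at the first entrance to the ball shows that its $G$-mass is at most $e^{C\sigma}\int_0^\infty e^{-t}dt$.

The variation of $\ln e$ is $\int\delta V_a\,dG$, with $|\delta V_a|\le|\rho|*|\delta\xi|$. So $\ln e$ is Lipschitz under $L^2$ shifts of $\xi$, with squared constant bounded by

$$\big\||\rho|*G\big\|_1\,\big\||\rho|*G\big\|_\infty\le Le^{C\sigma}.$$

By Gaussian concentration, $\ln e$ lies within $\zeta=NL^{1/2}e^{C\sigma}$ of its mean, except with probability $2e^{-cN^2}$. W.h.p. this holds simultaneously for:

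- all integer points $a$ of the sample;
- all integer radii $r\in[L/9,L/3)$;
- all $b$ in a fixed $\frac12$-net of the sphere $|b-a|=r$;
- all admissible $\mu\in L^{-1}\mathbb Z$.

Since $|\partial_\mu\ln e|\le C\sigma L$, it then also holds for the actual $\mu$, after enlarging $C$.

Now take $a$ to be an integer point next to the maximum of $\psi$. On the sphere of radius $r$ around it, $u\le u(a)e^{\sigma r+C\sigma}$. The Feynman-Kac formula stopped at that sphere gives

$$1\le e^{\sigma r+C\sigma}\sum_be(a,b),$$

where $b$ runs over the net. So one pair at distance $r$ has $\ln e\ge-\sigma r-\zeta$. All pairs at that distance have the same mean, so all of them have $\ln e\ge-\sigma r-3\zeta$.

Since $V_a\le V$, we have $u(a)\ge e(a,b)\,u(b)\,e^{-C\sigma}$. Cut any segment of length at least $L/4$ into pieces of length between $L/8$ and $L/4$, and move the ends of each piece to a nearby admissible pair. This gives

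$$\ln u(a+z)-\ln u(a)\le(\sigma+C\zeta/L)\,|z|,\qquad |z|\ge L/4 .$$

For any integer $n\ge1$, two points of the torus are joined by a vector $z$ with $-(n+1)L\le z_1\le-nL$ and $|z_\perp|\le CL$. Their phases therefore differ by at most

$$(\sigma+C\zeta/L)|z|+\sigma z_1\le Cn\zeta+C\sigma L/n .$$

Choosing $n\simeq L^{1/4}$ proves Eq. (4.4) for $d\ge2$. In $d=1$ the last term is absent, and we take $n=1$.

## V. Exact exponents at strong drive

We now turn to Eq. (2.4). Define

$$s=\frac{\ell}{T^{2/3}}=\frac{\sigma L_\perp}{\Delta^{1/3}L_x^{2/3}},\qquad P_0=\big(\tfrac32\ln s\big)^{1/3}.$$

*As $s\to\infty$, uniformly in $T\ge1$, there is w.h.p. a point $y_*$ such that*

$$\phi(\tau,y)=\text{const}-P_0T^{-1/3}\,\mathrm{dist}(y,y_*)+o(P_0T^{-1/3}\ell), \tag{5.1}$$

*where the error is measured in root mean square over the sample. Consequently*

$$w=\frac{1+o(1)}{\sqrt{48}}\;T^{1/3}\,s\,\big(\tfrac32\ln s\big)^{1/3}=\frac{1+o(1)}{\sqrt{48}}\;L_\perp\Big(\frac{3\Delta\ln s}{2L_x}\Big)^{1/3}. \tag{5.2}$$

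To derive this, let $Z(0,y';\tau,y)$ be the propagator of $\partial_\tau Z=\frac12\partial_y^2Z+\xi Z$ on the whole line, with the noise extended periodically. Put $\beta=T^{1/3}$, and for $\frac12\le\alpha\le1$ define

$$K^\alpha(a,b)=T^{2/3}e^{\alpha T/24}Z(0,aT^{2/3};\alpha T,bT^{2/3})=e^{\beta[-(a-b)^2/2\alpha+\eta^\alpha(a,b)]}. \tag{5.3}$$

The section $u(b)=\psi(0,bT^{2/3})$ satisfies Eq. (3.1) with $K=K^1$ and $k=1$. It is periodic, so the parameter $\sigma$ of Sec. III is zero here.

Appendix B shows that w.h.p. (K1)–(K4) hold and $P=(1+o(1))P_0$. Equation (3.2) then gives

$$f(b)=f(b_*)-P\,\mathrm{dist}(b,b_*)+O(s).$$

This is Eq. (5.1) on the section $\tau=0$, even with a uniform error bound.

It remains to compare different sections. Let

$$f_\alpha(b)=\beta^{-1}\phi(\alpha T,bT^{2/3})=\beta^{-1}\ln\int K^\alpha(a,b)u(a)\,da-\alpha P^2/2 .$$

Equation (A3) gives $|f(a)-f(b)|\le N|a-b|+N^8$. Together with Eq. (B6), this implies, on an event of high probability,

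$$-2N^8-\sup_{|a-b|\le1}|\tilde\eta^\alpha(a,b)|\ \le\ f_\alpha(b)-f(b)\ \le\ N^8+\ln Y,$$

$$Y=\Big(\int K^\alpha(a,b)\,e^{\beta N|a-b|}da\Big)^{1/\beta}.$$

The tilde refers to nonperiodic noise, as in Appendix B, where the supremum is shown to have bounded moments. Shear invariance and Eq. (B5) give $\langle Y\rangle\le Ce^{N^2/2}$. The mean square of $f_\alpha(b)-f(b)$ on that event is therefore at most $CN^{16}$.

By Markov's inequality, w.h.p. $f_\alpha-f$ has root mean square at most $N^9$, both over the half sample $\frac12\le\alpha\le1$ and over the section $\alpha=\frac12$. The same argument started from $\tau=T/2$ compares the other half of the sample with that section. Since $N^9\ll s$, Eq. (5.1) follows. A triangular wave of unit slope and period $\ell$ has standard deviation $\ell/\sqrt{48}$, which gives Eq. (5.2).

Equation (5.2) has the scaling form proposed in Ref. [1], with

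$$\chi=\tfrac13,\qquad z=\tfrac23,\qquad \Phi(s)\propto s(\ln s)^{1/3}\quad(s\to\infty). \tag{5.4}$$

On a square sample with $\ln\sigma\ll\ln L$ it becomes $w\simeq L^{2/3}(\frac12\Delta\ln L)^{1/3}/\sqrt{48}$.

Along $L_\perp=L_x^z$ with any $z>2/3$, Eq. (5.2) gives $w\propto L_x^{z-1/3}(\ln L_x)^{1/3}$. This is not a pure power, so no such $z$ can be exact for Eq. (2.4). It does, however, allow an approximate collapse of wide samples whenever $z-\chi=1/3$. The fit of Ref. [1] has $z-\chi=0.35$. We offer this only as a possible explanation of that fit, since the simulated samples need not have reached $T\ge1$.

## VI. Conclusion

The sliding CDW of Eq. (2.1) has a first order transition between rough and flat steady states in every dimension. For Gaussian disorder the threshold is set by the strongest pin in the sample, so the estimate $\sqrt{2\lambda_0F_0}$ of Ref. [1] must be multiplied by $(2d\ln L)^{1/4}$.

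The transition looks different in transport and in structure. The slope of the velocity curve jumps by $\sigma_c/\lambda_0$, whereas the roughness amplitude (4.6) vanishes continuously.

In the strong-drive equation the flux line remains localized across the drive, on the best closed orbit around the sample. The result is a pair of facets whose slope falls as $L_x^{-1/3}$ and depends on the drive only through a logarithm. We expect the square-sample exponent $2/3$ to hold throughout the two-dimensional flat phase of the full equation, where we have proved only the upper bound $3/4$. Phase slips, which may relax the large strains of the rough phase, lie outside the model.

## Appendix A: Ground state of a kernel with rare defects

We assume (K1)–(K4) and prove Eq. (3.2). We write $B(b,r)$ for the closed ball of radius $r$ around $b$.

*Bounds on the slope.* Let $F(a)=\beta^{-1}\ln\int_{B(a,1)}u$. Keeping only $B(a,1)$ in Eq. (3.1) gives, for $|a-b|\le N^2-1$,

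$$f(b)\ge F(a)-\tfrac12P^2-\tfrac12(|a-b|+1)^2-N. \tag{A1}$$

If $b$ is good, the last term can be replaced by $-P$. Integrating $u(b)$ over a unit ball and taking unit steps gives $|F(a)-F(b)|\le CN(1+|a-b|)$. Covering the integral in Eq. (3.1) by unit balls and using (K1) then gives $f\le F+CN^2$. Equation (A1) gives $f\ge F-CN$. Hence

$$|f(a)-f(b)|\le CN(N+|a-b|). \tag{A2}$$

By (K1) and Eq. (A2), the region $|a-b|>N^2$ contributes at most a fraction $\epsilon$ to Eq. (3.1).

Next, follow a segment in steps of length $P$. If the unit ball at the end of a step is good, Eq. (A1) shows that $F$ falls by at most $P(P+C)$. Any other step costs at most $CN^2$, and by (K2) there are at most $N^5$ such steps in each length $N^{20}$. Therefore

$$|f(a)-f(b)|\le(P+C)|a-b|+N^8. \tag{A3}$$

This proves the lower bound in Eq. (3.2).

*Climbing from a good point.* At a good point $b$, bound the integral over $|a-b|\le N^2$ by its volume times the maximum of $e^{\beta(P-|a-b|^2/2)}u(a)$. Since $P\gg\ln N$, there is a point $a\in B(b,N^2)$ with

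$$f(a)-f(b)\ge\tfrac12(P-3)^2+\tfrac12|a-b|^2\ge(P-3)|a-b|. \tag{A4}$$

*Every peak is resonant.* Call $b_0$ a peak if it maximizes $f$ on $B(b_0,N^{10})$. Periodic images of peaks are peaks, so we may take $b_0\in[0,s)^k$.

By (K2) there is a radius $r\in[2N^8,N^{10}/2]$ such that the shell $\big||b-b_0|-r\big|\le2N^8$ is entirely good. Start at any $b$ with $\big||b-b_0|-r\big|\le N^2$ and apply Eq. (A4) repeatedly. Each step gains at least $(P-3)^2/2$, so the sequence eventually leaves the shell. It does so inside $B(b_0,N^{10})$, having gained more than $N^8$. Thus $f(b)\le f(b_0)-N^8$ for every such starting point.

By (K2) and Eq. (A2), the values of $f$ at the bad points of $B(b_0,r)$ lie in at most $N$ intervals of length $CN^5$. We can therefore choose a level $v\in(f(b_0)-N^8,f(b_0))$ such that none of these values lies in $[v,v+N^3]$. Put

$$g=(u-e^{\beta v})_+\,\mathbf 1_{B(b_0,r)} .$$

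This function is nonzero and vanishes outside $B(b_0,r-N^2)$. Wherever $g(b)>0$,

$$\int_{|a-b|\le N^2}K(a,b)g(a)\,da\ \ge\ (1-\epsilon)\Lambda u(b)-e^{\beta v}\int K(a,b)\,da .$$

There are two cases.

- If $b$ is good, then $\int K\le e^{2\beta P}\le(1-\epsilon)\Lambda$, and the right side is at least $(1-\epsilon)\Lambda g(b)$.
- If $b$ is bad, then $\int K\le e^{2\beta N}$ and $e^{\beta v}\le e^{-\beta N^3}u(b)$, and the right side is at least $(1-2\epsilon)\Lambda u(b)$.

By (K3), $K_Sg\ge(1-3\epsilon)\Lambda g$ for a cube centered within $\sqrt k$ of $b_0$. That cube is resonant. By (K4), all peaks lie within $2N^{11}$ of each other on the torus.

*Ascent to a peak.* Suppose that $B(x,N^{20})$ contains no peak, and let $M(r)$ be the maximum of $f$ on $B(x,r)$. For $r\le N^{20}$ a maximizer must lie in the shell $r-N^{10}<|b-x|\le r$, since otherwise it would be a peak.

If this shell is good, Eq. (A4) produces a higher point, necessarily outside $B(x,r)$. This gives $r'\in(r,r+N^2]$ with $M(r')\ge M(r)+(P-3)(r'-r)$. If the shell is not good, take $r'=r+N^{10}$ and use only $M(r')\ge M(r)$.

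Start at $r=0$ and stop when $r$ first exceeds $N^{20}$. The process terminates because each move of the first kind gains at least $(P-3)^2/2$. By (K2) there are at most $2N$ moves of the second kind. At the final radius,

$$M(r)-f(x)\ge(P-3)(r-2N^{11})\ge(P-4)r .$$

So there is a point $x'$ with

$$f(x')-f(x)\ge(P-4)\max\big(|x'-x|,N^{20}\big). \tag{A5}$$

Now iterate Eq. (A5) from an arbitrary point $b$. Each iteration raises the bounded function $f(x)+\sigma x_1$ by at least $(P-4-\sigma)N^{20}>0$. The iteration must therefore stop, at a point $x$ within $N^{20}$ of a peak, and $f(b)\le f(x)-(P-4)|x-b|$.

In particular a peak exists, and we fix one as $b_*$. The point $x$ lies within $2N^{20}$ of some image $b_n$. Replacing $x$ by $b_n$ with the help of Eq. (A3) costs less than $N^{21}$. This proves the upper bound in Eq. (3.2).

## Appendix B: Flux line on a cylinder

Here we verify (K1)–(K4) for the kernel (5.3) and determine $P$. All constants are uniform in $T\ge1$ and $\frac12\le\alpha\le1$.

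*Known results.* The propagator is continuous and strictly positive, for white noise on the line and for periodic noise [12]. The law of the noise is invariant under deterministic shears. The kernel also satisfies the Karlin-McGregor inequality

$$K(a,b)K(a',b')\ge K(a,b')K(a',b),\qquad a<a',\ b<b'. \tag{B1}$$

Arguments about paths below are made for noise smoothed in $y$, where the Feynman-Kac formula applies. The resulting inequalities pass to the limit because the partition functions involved converge in $L^2$ [13].

A tilde denotes nonperiodic white noise on the line. Then $\tilde\eta^\alpha$ is stationary in each argument, with the same law in either one. We use three estimates, valid for large $r$ and uniform in $T$:

$$\mathrm{Prob}\big(|\tilde\eta^\alpha(a,b)|>r\big)\le e^{-cr^{3/2}}, \tag{B2}$$

$$\mathrm{Prob}\Big(\sup_{0\le b'-b\le h}|\tilde\eta^\alpha(a,b')-\tilde\eta^\alpha(a,b)|>r\sqrt h\Big)\le e^{-cr^{3/2}},\qquad 0<h\le1, \tag{B3}$$

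$$\ln\mathrm{Prob}\big(\tilde\eta^1(a,b)>r\big)=-\big(\tfrac23+o(1)\big)(2r)^{3/2},\qquad r\to\infty. \tag{B4}$$

The first is due to Corwin and Ghosal [14]. The second is Theorem 1.3 of Corwin, Ghosal and Hammond [15]. The third is Theorem 2 of Ganguly and Hegde [16], whose variable at time $T/2$ is $2^{1/3}\tilde\eta^1+O(1)$.

By Eq. (B1), an increment of $\ln K$ in $b$ is monotone in $a$. The oscillation of $\tilde\eta^\alpha$ on a square of side $h$ is therefore at most $Ch^2$ plus a constant times its oscillation on the edges. Hence Eq. (B2) extends to the supremum over a unit square. Also, the oscillation on a square of side $N^{-2}$ is at most $C$, except with probability $e^{-cN^{3/2}}$.

*Confinement.* Let $W$ denote either $K(b,b)$ or $\int K^\alpha(a,b)\,da$. Let $W'$ be the part due to paths that stray by more than $N^3/4$ from $b$. In scaled units the free paths are Brownian, with variance $1/\beta$ per unit time.

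A straying path has, for some $n\ge1$, an increment larger than $r_n=N^32^{-n/4}/24$ in absolute value on one of the $2^n$ dyadic time intervals of level $n$. Bound the indicator of such an increment by an exponential, and remove the exponential by a Cameron-Martin shift. The shift merely shears the noise. The weight for a given interval and sign is thus at most $e^{-\beta2^nr_n^2/2}$ times a variable with the law of $W$.

Since $x^{1/\beta}$ is subadditive, summing over intervals gives $\langle W'^{1/\beta}\rangle\le e^{-cN^6}\langle W^{1/\beta}\rangle$ for either kind of noise. The remaining paths do not see the periodicity, so the unit-square form of Eq. (B2) gives $\langle(W-W')^{1/\beta}\rangle\le C$. Because $\langle W\rangle$ is finite, these two bounds combine to

$$\langle W^{1/\beta}\rangle\le C,\qquad \langle W'^{1/\beta}\rangle\le Ce^{-cN^6}. \tag{B5}$$

For each integer $j\in[0,s)$, extend the noise in the strip $|b-j|<N^3$ independently to a white noise on the line. Let $K_j^\alpha$ be the sum over paths that stay in this strip. It is the same for both noises.

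Consider the two lines that start and end at $j\pm N^3/2$, and call them barriers. By Eqs. (B2) and (B5), except with probability $e^{-cN^{3/2}}$, each has $W\ge\frac12e^{-\beta N}$ and $W'\le e^{-\beta N^3}$ for both noises. Each then strays with thermal probability $p\le\epsilon/4$.

Take an independent line with both ends within $N^3/4$ of $j$. If it leaves the strip on the right while the right barrier does not stray, the two must cross. Exchanging their pieces between the first and last meetings preserves the weight and makes the barrier stray. The probability of leaving on the right is therefore at most $p/(1-p)$, and the same holds on the left. We conclude that w.h.p., for all $j$,

$$(1-\epsilon)\max(K^\alpha,\tilde K^\alpha)\le K_j^\alpha\le\min(K^\alpha,\tilde K^\alpha),\qquad |a-j|,|b-j|<N^3/4. \tag{B6}$$

This holds almost everywhere, and the resulting comparison of $K^\alpha$ with $\tilde K^\alpha$ holds everywhere by continuity. In particular (K3) holds.

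*Bounds on the kernel.* Equations (B2) and (B6), with a union bound over unit squares, give $|\eta|\le N$ for all $|a-b|\le2m$, where $m=N^2$. This includes the far bound of (K1) for $m<|a-b|\le2m$. For $a<b-2m$, Eq. (B1) gives

$$\frac{K(a,b)}{K(a,b-m)}\le\frac{K(b-2m,b)}{K(b-2m,b-m)}\le e^{\beta(-3m^2/2+2N)}\le e^{-\beta m^2}.$$

The far bound follows at all distances by induction. The case $a>b+2m$ is symmetric.

*The eigenvalue.* Fix $\gamma\in(0,1)$, and note that $\frac23P_0^3=N$. Apply Eq. (B4) on a mesh of spacing $N^{-2}$ in the band $|a-b|\le N^2$. The mesh has at most $sN^C$ points, and w.h.p. $\eta$ oscillates by at most $C$ on every mesh square. So w.h.p. $\eta\le(1+\gamma)P_0^2/2+C$ throughout the band. Evaluating Eq. (3.1) at the maximum of $u$ gives

$$P^2\le(1+\gamma)P_0^2+C\ln N .$$

Conversely, choose of order $s/N^3$ disjoint strips. The events $K_j(j,j)\ge e^{\beta(1-\gamma)P_0^2/2}$ are independent. Each has probability at least $s^{-(1-\gamma)^{3/2}+o(1)}$, by Eq. (B4) and because Eq. (B6) fails at a given $j$ with probability much smaller than $1/s$. So w.h.p. one of them occurs.

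On the adjacent mesh square $I\times I$ we then have $\eta\ge(1-\gamma)P_0^2/2-C$. Evaluating Eq. (3.1) at the minimum of $u$ on $I$ gives

$$P^2\ge(1-\gamma)P_0^2-C\ln N .$$

Thus $P=(1+o(1))P_0$, which completes (K1).

*The remaining conditions.* Define $\eta_j$ from $K_j$ as in Eq. (3.1). Let $A_j$ be the event that the essential supremum of $|\eta_j|$ over $|b-j|\le1$ and $|a-b|\le N^2$ exceeds $P_0/2$. It depends only on the strip around $j$, and by Eqs. (B2) and (B6) it has probability at most $N^Ce^{-c\sqrt N}$. If Eq. (B6) holds and $A_j$ does not occur, all points within distance 1 of $j$ are good. This gives (K2).

Finally, adding a constant $v$ to $\xi$ in the strip $[0,T]\times T^{2/3}S$ multiplies $K_S$ by $e^{vT}$. The uniform mode therefore contributes a standard deviation $T^{1/6}/(2N^5)\ge N^{-6}$ to $\ln\Lambda_S$, which gives (K4).
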